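\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Maximal vacuum field in an epitaxial lift-off microcavity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine theoretically the largest vacuum field available to a quantum dot in a lifted-off semiconductor layer inside a tunable microcavity of given mode waist. A closed-form lower bound on the effective cavity length is proved for arbitrary layer sequences, coatings and mirrors. It is attained for every value of the optical intensity at the semiconductor surfaces up to that of the overall optimum, and so gives the exact trade-off between coupling and surface exposure. The optimum is a three-layer membrane suspended between two $\lambda/4$ vacuum gaps. At equal gap, its effective length is 2.3 times shorter than that of the original lift-off cavity and almost three times shorter than that of the open quantum dot cavity with the highest reported cooperativity. Even with field nodes on both semiconductor surfaces, a lifted-off layer can surpass every design based on a GaAs/AlAs bottom mirror.
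\end{abstract}

\maketitle

A quantum dot (QD) in an optical microcavity is a solid-state model system for cavity quantum electrodynamics (CQED). Three rates govern its dynamics: the coupling $g$, the photon loss $\kappa$ and the emitter decay $\gamma$. They combine into the cooperativity $C=2g^2/\kappa\gamma$. Both regimes of CQED profit from a large $g$. In the weak coupling regime it limits how fast a single photon can be extracted, and in the strong coupling regime it sets the polariton splitting and the single-photon nonlinearity.

For a given dipole moment $\mu_{12}$, the coupling $\hbar g=\mu_{12}E_{\rm vac}$ can only be raised through the vacuum field. For the Gaussian mode of a tunable plane-concave cavity with waist $w_0$, the usual paraxial description~\cite{vanDam2018} gives
\begin{equation}
E_{\rm vac}^2=\frac{2\hbar\omega}{\pi\epsilon_0w_0^2L},\qquad
L=\frac{2\int n^2E^2\,dz}{E(0)^2}\equiv\frac{\lambda}{4}\,\ell .
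\label{eq:L}
\end{equation}
Here $E(z)$ is the standing wave in the index profile $n(z)$, the QD sits at $z=0$ and $\lambda$ is the vacuum wavelength. The task of the layer design is to make the effective length $L$ small.

Greuter \textit{et al.}~\cite{Greuter2015} introduced epitaxial lift-off (ELO) for this purpose. They bonded a $3\lambda/4$ layer to a dielectric distributed Bragg reflector (DBR), inferred $\hbar g\approx12~\mu$eV in the weak coupling regime, and proposed a bonded $\lambda$ layer as the next step. The deepest strong coupling in an open cavity~\cite{Hoang2026} was nevertheless reached with a GaAs/AlAs DBR, by Najer \textit{et al.}, with $g/\gamma=14$ and $C=150$~\cite{Najer2019}. Two questions remain open. First, the smallest possible $L$ is unknown. Analytical treatments evaluate prescribed stacks, such as quarter-wave mirrors~\cite{Babic1992,Koks2021} or a uniform membrane on a mirror, bare or anti-reflection coated~\cite{Janitz2015,vanDam2018}. Global mode volume bounds have been computed numerically for two-dimensional patterns, but are not known to be attained~\cite{Zhao2020}. The exact optimality results for multilayers that we know of concern other quantities, such as the band gap~\cite{Osting2012} and the decay rate~\cite{Karabash2020}. Second, the semiconductor surface absorbs and scatters light. A field node there avoids this loss, yet an antinode has been regarded as necessary for a large coupling~\cite{Najer2021}. The unavoidable cost of a node is unknown.

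We answer both questions here with one inequality and the family of structures for which it becomes an equality. The work is analytical: no device has been made, and all calculated numbers are evaluations of the formulas below. We first state the result and derive it, and then compare it with existing cavities and discuss tolerances and losses.

We consider lossless, nondispersive materials and semi-infinite mirrors, i.e.\ the high-finesse limit, in which $E$ is real. The following is allowed on each side of the QD. First comes semiconductor with any piecewise continuous profile $n_1\le n\le n_2$ and any thickness of at least $\lambda/4n_1$. This minimum, $66$ to $79$~nm for the materials below, keeps the QD away from the surface. Beyond the surface the profile is again arbitrary, with $n_L\le n\le n_H$, except for at most one vacuum gap of any width and position. Bonded and suspended layers, bonding gaps, passivation layers, coatings and graded or aperiodic mirrors are all included. We take $1<n_L<n_H<n_1\le n_2$ and define $\Delta n=n_H-n_L$ and
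\begin{equation}
G=1+\frac{1}{\Delta n},\qquad N=\frac{n_H+G}{n_H^2},\qquad s_0=\frac{n_1^2}{n_2^2}.
\end{equation}
We assume that the semiconductor contrast is moderate,
\begin{equation}
(n_2^2-n_1^2)N\le n_1+n_H .
\label{eq:cond}
\end{equation}
This always holds for a uniform layer. For numerical values we use AlAs, GaAs, SiO$_2$ and Ta$_2$O$_5$ at $\lambda=920$~nm, with $n_1=2.92$, $n_2=3.49$, $n_L=1.46$ and $n_H=2.09$~\cite{Najer2019}. Then $G=2.587$, $N=1.071$, $s_0=0.700$, and equation~\ref{eq:cond} reads $3.91\le5.01$.

Let $s_+$ and $s_-$ be the values of $E^2/E(0)^2$ at the two semiconductor surfaces. Our result is that every mode of every such cavity obeys
\begin{equation}
\ell\ \ge\ f(s_+)+f(s_-),
\label{eq:main}
\end{equation}
where, for $0\le s\le s_0$,
\begin{subequations}\label{eq:f}
\begin{eqnarray}
f(s)&=&n_1+\frac{2n_1^2}{\pi n_2}\theta_2+u\left(\frac{2n_H}{\pi}\theta_H+G\right),\\
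u&=&s+(n_1^2-n_2^2s)/n_H^2,\\
\theta_2&=&\arcsin\sqrt{s/s_0},\quad \theta_H=\arccos\sqrt{s/u},
\end{eqnarray}
\end{subequations}
and $f(s)=f(s_0)$ for $s>s_0$. Equality holds for any $s_\pm\le s_0$ if each side consists of, starting from the QD: 1.\ a quarter-wave layer of index $n_1$; 2.\ a layer of index $n_2$ and phase thickness $\theta_2$; 3.\ a coating of index $n_H$ and phase thickness $\theta_H$; 4.\ a $\lambda/4$ vacuum gap; and 5.\ a quarter-wave DBR beginning with $n_H$. The antinode intensity in the gap is then $u$. The two extreme cases are
\begin{equation}
f(0)=n_1+n_1^2N,\qquad f(s_0)=n_1+\frac{n_1^2}{n_2}+s_0G.
\label{eq:ends}
\end{equation}

To derive equation~\ref{eq:main}, we follow the field in its phase plane, as in the classical comparison method of Sturm and Pr\"ufer~\cite{Pruefer1926}. With $x=2\pi z/\lambda$ and $H=dE/dx$, the wave equation is $dH/dx=-n^2E$, with $E$ and $H$ continuous. Nodes ($E=0$) and antinodes ($H=0$) alternate and cut the axis into sections on which $|E|$ is monotonic. Moving outwards, we call a section \textit{falling} if it runs from an antinode to a node and \textit{rising} otherwise. Since $EH$ vanishes at both ends of a section, an integration by parts turns its contribution to $\ell E(0)^2$ into an area,
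\begin{equation}
\frac{4}{\pi}\int n^2E^2dx=\frac{4}{\pi}\int H^2dx=\frac{4}{\pi}\int_0^{E_a}|H|\,d|E| .
\label{eq:area}
\end{equation}
We call this the weight of the section. $E_a$ denotes $|E|$ at an antinode and $H_n$ denotes $|H|$ at a node. The curve that bounds the area satisfies
\begin{equation}
d(H^2)/d(E^2)=-n^2 .
\label{eq:slope}
\end{equation}
A falling section with $n\ge\nu$ therefore has $H^2\ge\nu^2(E_a^2-E^2)$, and a rising section with $n\le\nu$ has $H^2\ge H_n^2-\nu^2E^2$. In both cases the area contains a quarter ellipse, so that
\begin{subequations}\label{eq:steps}
\begin{align}
\text{falling:}\quad&\text{weight}\ge\nu E_a^2, & H_n^2&\ge\nu^2E_a^2,\label{eq:fall}\\
\text{rising:}\quad&\text{weight}\ge H_n^2/\nu, & E_a^2&\ge H_n^2/\nu^2.\label{eq:rise}
\end{align}
\end{subequations}
A quarter-wave layer of index $\nu$ gives equality throughout.

We first treat the region outside the semiconductor. Let $W$ be the total weight beyond a given node or antinode. If no gap lies ahead, we apply equations~\ref{eq:steps} alternately with $\nu=n_L$ and $\nu=n_H$ and sum the geometric series. Starting from an antinode and from a node, respectively,
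\begin{equation}
W\ge\frac{n_Ln_H}{\Delta n}E_a^2,\qquad W\ge\frac{H_n^2}{\Delta n}.
\label{eq:dbr}
\end{equation}
Quarter-wave DBRs give equality, in agreement with their known reflection delays~\cite{Babic1992,Koks2021}. We have $n_Ln_H/\Delta n-G=(n_L-1)(n_H+1)/\Delta n>0$. It follows that
\begin{equation}
N\le1/\Delta n,\qquad n_L+n_L^2N\ge G .
\label{eq:aux}
\end{equation}
Indeed, replacing $G$ by $n_Ln_H/\Delta n$ turns $N$ into $1/\Delta n$, and $n_L+n_L^2N$ is the average of $G$ and $n_Ln_H/\Delta n$ with coefficients $n_L^2/n_H^2$ and $1-n_L^2/n_H^2$. With a gap allowed, we claim
\begin{subequations}\label{eq:out}
\begin{align}
W&\ge GE_a^2 &&\text{from any antinode},\label{eq:outa}\\
W&\ge NH_n^2 &&\text{from any node},\label{eq:outb}\\
W&\ge H_n^2/\Delta n &&\text{from a node in or past the gap}.\label{eq:outc}
\end{align}
\end{subequations}
Past the gap these follow from equation~\ref{eq:dbr}. We proceed inwards by induction, assuming equation~\ref{eq:outa} at some antinode. The rising section before it has $n\le n_H$, which gives equation~\ref{eq:outb} at the preceding node. Suppose that this node lies in the gap. If the gap ends within the rising section, equations~\ref{eq:rise} and~\ref{eq:dbr} give $W\ge H_n^2/\Delta n$. If not, the section is all vacuum and $W\ge(1+G)H_n^2$, which is larger. This proves equation~\ref{eq:outc}. Finally we step back over one falling section. It gives $W\ge(1+1/\Delta n)E_a^2$ if it meets the gap and $W\ge(n_L+n_L^2N)E_a^2$ if it does not. Both imply equation~\ref{eq:outa}, completing the induction.

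Next we need three properties of $f$. For $s\le s_0$, define the curve
\begin{equation}
H_s^2=\begin{cases}n_1^2-n_2^2E^2,&0\le E^2\le s,\\ n_H^2(u-E^2),&s\le E^2\le u.\end{cases}
\label{eq:curve}
\end{equation}
Integrating the two elliptical arcs shows that $f=n_1+(4/\pi)\int_0^{\sqrt u}H_s\,dE+Gu$. Differentiation under the integral yields
\begin{equation}
f'(s)=-\left(\frac{n_2^2}{n_H^2}-1\right)\left(\frac{2n_H}{\pi}\theta_H+G\right).
\end{equation}
As $\theta_H$ decreases with $s$, $f$ is non-increasing and convex for all $s\ge0$. Its chord between $0$ and $s_0$ has slope $-m$, with $m=n_2^2N-n_2-G>0$, and its tangent at $0$ has slope $-(m+n_2-n_H)$. The third property is
\begin{equation}
f(s)\ge K(s)\equiv G+m\max(1-s,0).
\label{eq:K}
\end{equation}
For $s\le1$ the tangent gives $f-K\ge f(0)-G-m-(n_2-n_H)=n_1+n_H-(n_2^2-n_1^2)N$, which is non-negative by equation~\ref{eq:cond}. For $s\ge1$ both sides of equation~\ref{eq:K} are constant.

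We now start from an antinode inside the semiconductor, scale it to $E_a=1$, and write $s$ for the value of $E^2$ at the surface. We show that
\begin{subequations}\label{eq:in}
\begin{eqnarray}
W&\ge&(1-s)f(0)+sG,\label{eq:ina}\\
W&\ge&f(s),\label{eq:inb}
\end{eqnarray}
\end{subequations}
where the first line applies if the surface comes before the next node and the second applies otherwise. By equation~\ref{eq:K}, either line implies $W\ge K(s)$.

For equation~\ref{eq:ina}, set $\nu=1$ if the first falling section meets the gap and $\nu=n_L$ if not. Equation~\ref{eq:slope} gives $H^2\ge n_1^2(1-E^2)$ for $E^2\ge s$ and $H^2\ge n_1^2(1-s)+\nu^2(s-E^2)$ for $E^2\le s$. This bound is concave in $E^2$. It thus lies above its chord $h^2(1-E^2)$, where $h^2=(1-s)n_1^2+s\nu^2$. The section has $H_n^2\ge h^2$ and a weight of at least $h\ge(1-s)n_1+s\nu$. We add the remaining weight from equation~\ref{eq:outc} for $\nu=1$, or from equation~\ref{eq:outb} for $\nu=n_L$. By equation~\ref{eq:aux}, the coefficient of $1-s$ is then at least $f(0)$ and that of $s$ is at least $G$, as claimed.

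For equation~\ref{eq:inb} we use induction on the number of further antinodes in the semiconductor. The first falling section has a weight of at least $n_1$ and ends with $H_n^2\ge n_1^2$. Suppose that the surface lies in the following rising section. If $s\le s_0$, equation~\ref{eq:slope} gives $H^2\ge H_s^2$, because $n\le n_2$ before the surface and $n\le n_H$ after it. The next antinode then has $E_a^2\ge u$, and equation~\ref{eq:outa} gives $W\ge f(s)$. If $s>s_0$, equation~\ref{eq:rise} with $\nu=n_2$ and equation~\ref{eq:outa} give $W\ge f(s_0)$. Suppose instead that the next antinode is still in the semiconductor. The rising section then has a weight of at least $n_1^2/n_2$ and ends with $E_a^2\ge s_0$. By induction or by equation~\ref{eq:ina}, the weight beyond it is at least $E_a^2K(s/E_a^2)=GE_a^2+m\max(E_a^2-s,0)$. Hence
\begin{equation}
W\ge f(s_0)+m\max(s_0-s,0)\ge f(s),
\end{equation}
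since a convex function lies below its chord.

It remains to allow for a QD that is not at an antinode. Consider a stretch of semiconductor within one section, over which $|E|$ drops from $E_1$ to $E_2$. There $H^2\ge n_1^2(E_1^2-E^2)$, so its extent in $x$ is
\begin{equation}
\int_{E_2}^{E_1}\frac{d|E|}{|H|}\le\frac{1}{n_1}\arccos\frac{E_2}{E_1}.
\label{eq:dist}
\end{equation}
The semiconductor extends by at least $\pi/2n_1$ on both sides of the QD, so it contains the whole section of the QD. We scale the antinode of this section to $E_a=1$ and count sections outwards from it. If its distance from the QD is $\varphi/n_1$, equation~\ref{eq:dist} gives $p\equiv E(0)^2\le\cos^2\varphi$. On a side where equation~\ref{eq:inb} applies, $W\ge f(ps_\pm)\ge pf(s_\pm)$. This covers the side containing the QD. On the other side the surface may precede the first node. It is then at a distance of at least $(\pi/2-\varphi)/n_1$, so that $E^2\le\sin^2\varphi\le1-p$ there. Equation~\ref{eq:ina} gives $W\ge pf(0)\ge pf(s_\pm)$. Adding the two sides and dividing by $p$ proves equation~\ref{eq:main}.

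The five-part stack attains the bound. Starting from $E=1$ and $H=0$ at the QD, layer 1 has weight $n_1$, layers 2 and 3 trace the curve of equation~\ref{eq:curve}, and the gap and the DBR have weight $Gu$. Both halves decay outwards and join smoothly at the QD, so together they form a resonant mode.

\begin{table}[b]
\caption{Effective length $\ell=4L/\lambda$ for top gaps of $\lambda/4$ and $7\lambda/4$. All rows use the same material indices and the same Ta$_2$O$_5$-terminated top mirror. The active layers of earlier designs are counted as GaAs. The last column is $\sqrt{49.7/\ell}$ for the long gap, the coupling relative to the cavity of Ref.~\cite{Najer2019} as built, at equal waist and dipole moment.}
\label{tab:designs}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Structure & $s_++s_-$ & $\lambda/4$ & $7\lambda/4$ & $g/g_{\rm ref}$\\
\hline
GaAs/AlAs DBR~\cite{Najer2019} & 1 & 41.4 & 47.4 & 1.02\\
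Bonded $3\lambda/4$~\cite{Greuter2015} & 1 & 32.4 & 38.4 & 1.14\\
Bonded $\lambda$, proposed~\cite{Greuter2015} & 2 & 21.4 & 27.4 & 1.35\\
\hline
I: $s_\pm=s_0$ & 1.4 & 14.3 & 18.5 & 1.64\\
II: $s_\pm=1/2$ & 1 & 16.7 & 23.1 & 1.47\\
III: $s_\pm=0$ & 0 & 24.1 & 35.8 & 1.18\\
IV: GaAs only, $s_\pm=1$ & 2 & 19.1 & 25.1 & 1.41\\
V: three pairs per side & 0.69 & 25.3 & 27.3 & 1.35\\
\end{tabular}
\end{ruledtabular}
\end{table}

Existing cavities are quarter-wave structures, for which equations~\ref{eq:steps} and~\ref{eq:dbr} hold with equality. A uniform $3\lambda/4$ layer of index $n$ on a Ta$_2$O$_5$-terminated DBR contributes $3n+n^2/\Delta n$. A $\lambda$ layer on a SiO$_2$-terminated DBR contributes $4n+n_Ln_H/\Delta n$. The shortest gap and the top mirror add $G$. As a check, we insert the parameters of Ref.~\cite{Greuter2015} ($n=3.332$, $n_H=2.06$, $\lambda=940$~nm). We obtain penetration depths of $6.70$ and $4.31~\mu$m and a total length of $7.32~\mu$m for the first design. The transfer matrix values reported there are $6.70$, $4.30$ and $7.32~\mu$m. In Ref.~\cite{Najer2019}, the bottom DBR contributes $n_1n_2/(n_2-n_1)=17.88$ and the $3\lambda/2$ active layer $6n_2=20.94$. The $3\lambda/2$ gap and the SiO$_2$-terminated top mirror add $6$ and $4.84$, so that $\ell=49.7$ as built. Counting the AlGaAs barrier of that device as GaAs affects this figure by a few per cent.

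Table~\ref{tab:designs} compares these cavities with the optimal ones. The overall optimum, design I, is an uncoated membrane of 66~nm GaAs, 158~nm AlAs and 66~nm GaAs between two 230~nm gaps. It has $\ell=2f(s_0)=14.3$, or $L=3.3~\mu$m. At equal gap, this is 2.9 times shorter than the stack of Ref.~\cite{Najer2019}. It is 2.3 times shorter than the cavity realized in Ref.~\cite{Greuter2015} and 1.5 times shorter than the one proposed there, with lower surface intensities than the latter. Its ingredients are individually familiar, the low-index $\lambda/2$ spacer from polariton cavities~\cite{Bloch1998} and the suspended membrane from optomechanics~\cite{Thompson2008}.

A deep concave mirror requires a longer gap. Removing a width $j\lambda/2$ from a gap with relative antinode intensity $u$ changes the field elsewhere at most by a sign, and lowers $\ell$ by $2ju$. The right-hand side of equation~\ref{eq:main} therefore increases by $2ju$, and our stacks remain optimal among all cavities with at least the same gap width and gap intensity. A $7\lambda/4$ gap accommodates the $1.2~\mu$m deep mirror of Ref.~\cite{Najer2019}. At equal $w_0$, $\mu_{12}$ and $\gamma$, design I would then raise the measured $g/\gamma=14$ to about 23.

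The derivation also limits the alternatives. For a bottom mirror made entirely of semiconductor, equation~\ref{eq:dbr} applies with $n_1$ and $n_2$ in place of $n_L$ and $n_H$. For any such mirror and any allowed top side,
\begin{equation}
\ell\ge\frac{n_1n_2}{n_2-n_1}+f(s_0)=25.05 .
\label{eq:nogo}
\end{equation}
A plain suspended GaAs $\lambda$ layer (design IV, $n_1=n_2$) already lies below this limit. So does design III, which has nodes on both semiconductor surfaces. A surface antinode is therefore not required for a large coupling: the exact cost of two nodes is a factor $\sqrt{f(0)/f(s_0)}=1.30$ in $g$. The quarter-wave Ta$_2$O$_5$ layers of design III resemble the anti-reflection coating of Ref.~\cite{vanDam2018}. They move the antinodes to the oxide surfaces, where $u=1.95$ and roughness still scatters. Little more can be gained from other mirror materials. If every index between $1$ and $n_2$ is allowed outside the semiconductor, equation~\ref{eq:dbr} gives $W\ge H_n^2/(n_2-1)$ from the first node. As above, the first falling section has $H_n^2\ge pn_1^2$ and a weight of at least $pn_1$. Hence $\ell\ge2n_1+2n_1^2/(n_2-1)=12.7$, and not even GaAs/air mirrors can raise $g$ by 7\% over design I.

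A suspended layer cannot be positioned perfectly, but design I is insensitive to this. Its half-wave core and its two quarter-wave layers together have a unit transfer matrix. A displacement $\delta z$ between fixed mirrors thus leaves the resonance exactly unchanged. With $\delta=2\pi\delta z/\lambda$, the field in the membrane becomes the original even solution times $\cos\delta$, plus an odd solution with $E=0$ and $H^2=s_0\sin^2\delta$ at the surfaces. The odd part vanishes at the QD, the cross term vanishes by parity, and the energy outside is unchanged. Equations~\ref{eq:steps} give
\begin{equation}
\ell=2f(s_0)+2s_0\left(G+\frac{n_1+n_2}{n_2^2}\right)\tan^2\delta .
\end{equation}
An error of 22~nm, the size of the bonding gap inferred in Ref.~\cite{Greuter2015}, increases $\ell$ by 0.7\%.

An InGaAs QD also needs a GaAs host. Let a thickness $t$ of GaAs adjoin the QD, with layer 1 shortened so that it still ends at the node. By equation~\ref{eq:slope}, $H^2\le n_1^2(1+\eta-E^2)$ in this section, with $\eta=(n_2^2/n_1^2-1)\sin^2(2\pi n_2t/\lambda)$. The contribution of that side grows at most by the factor $1+\eta$. The 25~nm tunnel barrier and 8~nm cap of Ref.~\cite{Najer2019} give $\eta=0.135$ and $0.015$, and hence $\ell<15.5$. The AlAs core would have to be protected from the lift-off etch or replaced by an alloy of lower Al content. For $n_1=3.3$, equation~\ref{eq:ends} gives $\ell=17.5$.

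We stress that equation~\ref{eq:main} concerns $g$ and not $C$, and that it does not cover laterally patterned cavities. If $\Lambda$ is the lost power per unit mode area and unit intensity at the QD, then $\kappa\propto\Lambda/L$, and $C\propto1/w_0^2\Lambda$ does not depend on $L$~\cite{vanDam2018}. A second surface might thus be expected to lower $C$. To lowest order in the losses, $\Lambda=\Lambda_0+\Lambda_s(s_++s_-)+\Lambda_m(u_++u_-)$ for uncoated layers, where the three terms describe the bulk and gates, the surfaces and the mirrors. Both sums are close to 1 in Ref.~\cite{Najer2019}. Design V, which is design I with three AlAs/GaAs pairs per side instead of one, has $s_\pm=u_\pm=s_0^3$ and
\begin{equation}
\ell=2(1-s_0^3)\frac{n_1n_2}{n_2-n_1}+2s_0^3G=25.3 .
\end{equation}
Both sums drop to 0.69. At equal loss coefficients, waist and emitter, design V therefore exceeds the record cavity in $g$ and in $C$ simultaneously. Whether lifted-off, gated layers can reach those coefficients has to be decided by experiment.

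In conclusion, we have found the exact minimum of the effective length of an ELO microcavity at every level of surface exposure, together with structures that reach it. At a given waist, the optimum offers a vacuum field 1.6 to 1.7 times that of the highest-cooperativity open QD cavity and 1.3 times the limit for any GaAs/AlAs bottom mirror. With $n_1=n_2$, the same formulas give the optimal cavities for uniform membranes of other hosts, such as diamond and SiC.

\end{document}
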